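\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\Choice}{\mathsf{Choice}}
\newcommand{\Oracle}{\mathsf{Oracle}}

\title{Matroid Prophet Inequalities with Several Choices or Oracle Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler who inspects independent random values one at a time, and must commit to one of them, can secure half of the expected maximum. If the gambler may hold $k$ values and keep the best, or may consult an oracle about the future $k$ times, the loss is known to drop to $e^{-k/e+o(k)}$.

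We prove that the same exponent holds for every matroid. A gambler whose selections form a union of $k$ independent sets, and who is paid the best independent subset, can achieve the competitive ratio $(1-e^{-k/e})^2$. So can a gambler who selects one independent set and calls an oracle on a union of $k$ independent sets.

More generally, we determine the exponent of the loss in $\ell$-out-of-$k$ overbooking. For an explicit $\delta=\delta(\ell,k)$, the loss is at most $2\delta$ on every matroid, and it is at least $\delta/(100k^7)$ already on uniform matroids. For $k=1$, fixed thresholds give the optimal ratio $1/2$ on every matroid. All of our algorithms work against an almighty adversary, who orders the values after seeing them.
\end{abstract}

\section{Introduction}

Optimal stopping asks how well one can do when decisions are made in sequence and cannot be taken back. In the \emph{prophet inequality}, a gambler sees independent nonnegative values with known distributions, and must commit to one of them when it arrives. The gambler can obtain half of the expected reward of a prophet who takes the maximum, and in general no more \cite{KS77,Sam84}. Kleinberg and Weinberg \cite{KW12} showed that the ratio remains $1/2$ when both players collect an independent set of a matroid.

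For a single item, a few extra chances remove almost all of the loss. In the \textsc{Top-$1$-of-$k$} model the gambler selects $k$ values and is paid the largest. Assaf and Samuel-Cahn \cite{AS00} obtained the ratio $k/(k+1)$, which was improved in \cite{AGS02}. Ezra, Feldman and Nehama \cite{EFN18} made the loss exponentially small, and Harb \cite{Har25} improved the exponent. Har-Peled, Harb and Livanos \cite{HHL24} then introduced an oracle that reports whether the current value beats all later ones. They showed that $m$ calls give the ratio $1-e^{-\xi_m}$, where $\xi_m=m/e+o(m)$, and that this carries over to $m+1$ choices.

Less is known beyond a single item. In the \emph{$\ell$-out-of-$k$} overbooking model of \cite{EFN18}, the gambler selects $k$ values and both players are paid for their best $\ell$. That paper achieves loss $\ell e^{-\Theta((k-\ell)^2/k)}$ and proves that loss $1/(2k+2)!$ is unavoidable. It also poses the matroid version as future work: the selections are constrained by a second, larger matroid, and the payoff is their best independent subset in the first. We settle the exponent in the first problem, and in the second when the larger matroid is a $k$-fold union.

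\paragraph{Type of adversary.}
An \emph{almighty} adversary sees all the realized values, and any coins of the gambler, before it chooses the arrival order. Our algorithms work against this adversary. Our impossibility result uses one fixed order that the gambler knows, so it applies to every adversary.

\paragraph{Model.}
Let $\M$ be a matroid without loops on a finite set $E$, with rank function $r$. Each $i\in E$ has a value $X_i\ge0$. The values are independent, with known distributions and finite means. As in \cite{HHL24}, we assume that the distributions have no atoms. Thus the values are almost surely positive and distinct.

The \emph{$j$-fold union} $\M^j$ is the matroid whose independent sets are the unions of $j$ independent sets of $\M$. Fix integers $1\le\ell\le k$. The prophet takes the maximum-value independent set $O$ of $\M^\ell$. The main case is $\ell=1$, where this is the optimal basis of $\M$.

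\begin{definition}
In $\Choice(\M,\ell,k)$, the gambler irrevocably selects or rejects each element when it arrives. The selected set must be independent in $\M^k$; no particular partition into $k$ independent sets has to be declared. The gambler is paid the largest total value of a selected subset that is independent in $\M^\ell$.
\end{definition}

\begin{definition}
In $\Oracle(\M,\ell,k)$, the gambler irrevocably accepts a set that is independent in $\M^\ell$, and is paid its value. Before deciding on an element $i$, the gambler may call an oracle. It answers \textsf{NO} if $i$ is spanned in $\M^\ell$ by the elements already accepted together with the later elements of larger value, and \textsf{YES} otherwise. The set of elements on which the oracle is called must be independent in $\M^k$.
\end{definition}

An algorithm has \emph{competitive ratio} $\alpha$, and \emph{loss} $1-\alpha$, if its expected payoff is at least $\alpha\,\Ex\sum_{i\in O}X_i$. When $\M$ has rank one, the first model is $\ell$-out-of-$k$ overbooking. If also $\ell=1$, it is \textsc{Top-$1$-of-$k$}, and the second model is that of \cite{HHL24} with $k$ calls.

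\paragraph{Motivation.}
Overbooking by a factor $k$ means that every capacity constraint $|A\cap B|\le r(B)$ on the selected set $A$ is relaxed to $|A\cap B|\le k\,r(B)$. This is exactly independence in $\M^k$. The question is whether the structure of the constraints makes overbooking less effective.

There is reason to expect that it does. For a single item, a value is blocked only if $k$ others arrive first, which is a Poisson tail event. In a matroid, a valuable element can be blocked with probability close to one by cheap elements, even though each of those is rarely blocked. We show that such elements can be protected at no cost in the exponent.

\subsection{Our contributions}

\begin{enumerate}
\item[(I)] For every matroid and every $k$, the ratio $(1-e^{-k/e})^2$ is achievable with $k$ choices, and also with oracle calls (Theorem~\ref{thm:main}).

\item[(II)] For all $\ell\le k$, the worst loss of $\Choice(\M,\ell,k)$ over all matroids lies between $\delta/(100k^7)$ and $2\delta$, for an explicit $\delta=\delta(\ell,k)$. The hard instance has rank one (Theorems~\ref{thm:main} and~\ref{thm:upper}).

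\item[(III)] We give an online contention resolution scheme for $\M^k$ whose failure probability is at most the Chernoff bound of a Poisson variable, for every matroid (Theorem~\ref{thm:ocrs}).

\item[(IV)] With a single choice, the optimal ratio $1/2$ is achievable on every matroid against the almighty adversary (Theorem~\ref{thm:half}).
\end{enumerate}

\subsection{Our results in detail}

\subsubsection{Several choices}

Our algorithm fixes a threshold for each element, and a matroid $\K$ that is stricter than $\M^k$. It selects every element that exceeds its threshold and keeps the selection independent in $\K$. The thresholds admit $\lambda$ candidates per unit of rank on average.

An element of $O$ can then be lost in two ways. It may fall below its threshold, which we bound by the lower tail of $\Pois(\lambda)$. It may be blocked in $\K$, which we bound by the Chernoff estimate for the upper tail of $\Pois(\lambda)$. Balancing the two gives $\delta(\ell,k)$, with $\delta(1,k)=e^{-k/e}$ and $\ln(1/\delta)=\Theta((k-\ell+1)^2/k)$ in general.

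The blocking bound is the main step. We build on the chain decomposition of Feldman, Svensson and Zenklusen \cite{FSZ16}, and on the occupancy functions and concentration approach of Alon et al.\ \cite{AGP25}. The latter paper obtains the ratio $1-O(\sqrt{\log k/k})$ in the case $\ell=k$. Our new idea is to choose the chain by averaging the occupancy over a whole range of densities of the candidate set. One and the same average controls the length of the contraction process and bounds the exponential moment of the occupancy. No constant is lost between these two uses, and this is what preserves the exponent.

\subsubsection{Matching upper bound}

The hard instance is an increasing sequence of rare values. We show that every gambler, with probability $\delta k^{-O(1)}$, rejects one of the last $\ell$ values that appear. The two bounds determine $\ln(1/\text{loss})$ up to an additive $O(\log k)$. They therefore agree asymptotically whenever $k-\ell\gg\sqrt{k\log k}$. We do not close the remaining polynomial gap, and we do not address running time.

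\subsubsection{A single choice}

The algorithm of \cite{KW12} does not cover an order that depends on values yet to arrive. The best ratio against the almighty adversary that we can cite is $1/4$ \cite{FSZ16}. We obtain $1/2$ from the same threshold construction as above, applied to expected surpluses instead of probabilities. The argument is short, and a construction of this kind may have appeared in very recent work on matroids and their intersections, so we do not insist on priority for this case.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
& \multicolumn{2}{c|}{Achievable ratio} & \multicolumn{2}{c|}{Upper bound on the ratio}\\
\hline
Setting & Earlier & Here & Earlier & Here\\
\hline
Matroid, $k$ choices & $1/2$ \cite{KW12} & $(1-e^{-k/e})^2$ & $1-\frac1{(2k+2)!}$ & $1-\frac{e^{-k/e}}{100k^7}$\\[2pt]
$\ell$-out-of-$k$ & $1-\ell e^{-\Theta((k-\ell)^2/k)}$ & $(1-\delta)^2$ & $1-\frac1{(2k+2)!}$ & $1-\frac{\delta}{100k^7}$\\[2pt]
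Matroid, $k=1$, almighty & $1/4$ \cite{FSZ16} & $1/2$ & $1/2$ & --\\
\hline
\end{tabular}
\caption{Summary of bounds. Earlier entries without a citation in the first two rows are from \cite{EFN18}.}
\end{table}

\subsection{Additional related work}

Offline, a few nested spanning sets cover the optimum of a random subset of a matroid with exponentially small error \cite{GV06,DKP23}. This is close in spirit to Section~\ref{sec:candidates}. For matchings the corresponding error decays only polynomially \cite{Beh26}. A constant ratio for matroids against the almighty adversary, from a single sample, appears in \cite{Ope26}. Other relaxations of irrevocability include cancellation costs \cite{ENNV24} and several choices for minimization \cite{ABF26}.

\paragraph{Organization.}
Section~\ref{sec:red} reduces both models to one guarantee. Section~\ref{sec:many} proves that guarantee and the matching upper bound. Section~\ref{sec:one} treats a single choice. Appendix~\ref{app} lists the standard facts we use, labelled (M1)--(M3) and (P1)--(P2).

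\section{Reductions}\label{sec:red}

For $v\ge0$, write $O_{>v}=\{i\in O: X_i>v\}$.

\begin{definition}
An algorithm for $\Choice(\M,\ell,k)$ is \emph{$\alpha$-covering} if there is a set $A_0$, determined by the values, such that the algorithm selects all of $A_0$ in every arrival order, and
\[
\Ex|O_{>v}\cap A_0|\ \ge\ \alpha\,\Ex|O_{>v}|\qquad\text{for all } v\ge0 .
\]
\end{definition}

For a single item, the case $v=0$ says that the maximum is selected with probability at least $\alpha$.

\begin{lemma}\label{lem:red}
An $\alpha$-covering algorithm has competitive ratio $\alpha$ against the almighty adversary. It also yields an algorithm with competitive ratio $\alpha$ for $\Oracle(\M,\ell,k)$ against that adversary.
\end{lemma}

\begin{proof}
The set $O\cap A_0$ is selected and is independent in $\M^\ell$. Its value is $\int_0^\infty|O_{>v}\cap A_0|\,dv$, while the value of $O$ is $\int_0^\infty|O_{>v}|\,dv$. Taking expectations proves the first claim.

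In the oracle model, simulate the given algorithm. Call the oracle on each element that it selects, and accept the element exactly when the answer is \textsf{YES}. The queried set is independent in $\M^k$. The accepted set is independent in $\M^\ell$, since no accepted element is spanned by earlier ones. It suffices to show that every queried $i\in O$ is accepted.

Suppose that $i$ receives \textsf{NO}. Then there is a circuit $Q\ni i$ of $\M^\ell$ in which every other element either was accepted before $i$, or arrives later and has larger value. Let $i'$ be the element of $Q$ with the smallest value. By (M3) we have $i'\ne i$, so $i'$ was accepted before $i$. When $i'$ arrived, every other element of $Q$ either had been accepted, or was still to come and had larger value. So $i'$ received \textsf{NO}, a contradiction.
\end{proof}

\section{The settings with several choices}\label{sec:many}

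\subsection{The exponent}

\begin{definition}\label{def:delta}
Put $a=\ell-1$, and define
\[
\lambda^*=\exp\Bigl(\frac1{k-a}\int_a^k\ln y\,dy\Bigr),
\qquad
\delta=\delta(\ell,k)=e^{-\lambda^*}\Bigl(\frac{e\lambda^*}{k}\Bigr)^{k}.
\]
\end{definition}

Throughout, any expression raised to the power $a=0$ equals $1$.

\begin{lemma}\label{lem:exp}
We have $a<\lambda^*<k$ and $\lambda^*\ge k/e$. Moreover,
\[
(e\lambda^*)^{k-a}=\frac{k^k}{a^a},\qquad
\delta=e^{-\lambda^*}\Bigl(\frac{e\lambda^*}{a}\Bigr)^{a},\qquad
\frac{(k-a)^2}{8k}\le\ln\frac1\delta\le\frac{e(k-a)^2}{2k}.
\]
For $\ell=1$ we have $\lambda^*=k/e$ and $\delta=e^{-k/e}$.
\end{lemma}

\begin{proof}
The number $\ln\lambda^*$ is the average of the logarithm over $[a,k]$. It is at least the average over $[0,k]$, which is $\ln(k/e)$. Evaluating the integral gives the first identity, and the second is a rearrangement of it.

Let $h(y)=\lambda^*-y+y\ln(y/\lambda^*)$. Then $h(a)=h(k)=\ln(1/\delta)$, $h(\lambda^*)=h'(\lambda^*)=0$, and $h''(y)=1/y$. One of $a$ and $k$ is at distance at least $(k-a)/2$ from $\lambda^*$, and $h''\ge1/k$ on $(0,k]$. This gives the lower estimate. The upper estimate follows from $h''\le e/k$ on $[\lambda^*,k]$.
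\end{proof}

\subsection{Background: minors and thresholds}

For $S\subseteq T\subseteq E$, let $\M[S,T]$ be the matroid obtained by restricting $\M$ to $T$ and contracting $S$. Its ground set is $T\setminus S$, and a set $B$ has rank $r(B\cup S)-r(S)$ in it. We write $\rk_\N$ for the rank function of a matroid $\N$, and $\rk(\N)$ for its rank. For a vector $x$, we write $x(B)=\sum_{i\in B}x_i$.

The next lemma is a version of the principal partition \cite{Fuj80}. It lowers a common threshold until some set becomes tight, freezes that set, and continues in the contraction.

\begin{lemma}\label{lem:thr}
For $i\in E$, let $y_i:(0,\infty)\to[0,\infty)$ be continuous and nonincreasing, with limit $0$ at infinity. Put $y_i(0)=\lim_{v\downarrow0}y_i(v)\in[0,\infty]$. There are flats $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_s=E$ and numbers $\tau_1\ge\dots\ge\tau_s\ge0$ such that, with $N_j=F_j\setminus F_{j-1}$ and $\N_j=\M[F_{j-1},F_j]$,
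\begin{enumerate}
\item[(i)] $\sum_{i\in B}y_i(\tau_j)\le\rk_{\N_j}(B)$ for all $B\subseteq N_j$, and
\item[(ii)] $\sum_{i\in N_j}y_i(\tau_j)=\rk(\N_j)$ whenever $\tau_j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the flat $F_{j-1}\ne E$ has been constructed. Let $r'$ be the rank function of $\M[F_{j-1},E]$, which has no loops. Call $v\ge0$ \emph{feasible} if $\sum_{i\in B}y_i(v)\le r'(B)$ for all $B\subseteq E\setminus F_{j-1}$. Large values are feasible, and by continuity there is a smallest feasible value $\tau_j$.

If $\tau_j=0$, put $F_j=E$ and stop. Otherwise, the inequality is tight at $\tau_j$ for some nonempty $B$, and we put $F_j=\spn(F_{j-1}\cup B)$. The set $N_j$ contains $B$ and has $r'(N_j)=r'(B)$, so it is tight as well. This gives (i) and (ii).

Finally, for $B'\subseteq E\setminus F_j$, subtract the equality for $N_j$ from the inequality for $B'\cup N_j$. The result is $\sum_{i\in B'}y_i(\tau_j)\le r(B'\cup F_j)-r(F_j)$. Thus $\tau_j$ is feasible in the next round, and $\tau_{j+1}\le\tau_j$.
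\end{proof}

Given such a chain, let $\tau(i)=\tau_j$ for $i\in N_j$. The \emph{candidates} are the elements of
\[
C=\{i\in E: X_i>\tau(i)\}.
\]

\subsection{The candidates contain most of the optimum}\label{sec:candidates}

Fix $0<\lambda<k$, let $Y\sim\Pois(\lambda)$, and put
\begin{equation}\label{eq:deltas}
\delta_-=\frac{\Ex(\ell-Y)^+}{\ell},\qquad \delta_+=e^{-\lambda}\Bigl(\frac{e\lambda}{k}\Bigr)^k .
\end{equation}
Apply Lemma~\ref{lem:thr} with $y_i(v)=\Pr[X_i>v]/\lambda$, and let $x_i=\Pr[i\in C]$. Submodularity gives $\sum_j\rk_{\N_j}(T\cap N_j)\le r(T)$, so (i) implies
\begin{equation}\label{eq:load}
x(T)\le\lambda\,r(T)\qquad\text{for all }T\subseteq E .
\end{equation}

We first show that the candidates nearly fill each tight minor. For $\ell=1$ this is the usual Poisson clock argument \cite{CCPV11}.

\begin{lemma}\label{lem:fill}
If $\tau_j>0$, then the expected rank of $C\cap N_j$ in $\N_j^\ell$ is at least $(1-\delta_-)\,\ell\,\rk(\N_j)$.
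\end{lemma}

\begin{proof}
Write $N=N_j$, $\rk=\rk_{\N_j}$ and $\rho=\rk(\N_j)$. We have $x(N)=\lambda\rho$, and $x(B)\le\lambda\rk(B)$ for $B\subseteq N$. For an integer $m\ge0$ and a nonnegative integer vector $z$ indexed by $N$, let
\[
f_m(z)=\min_{F\subseteq N}\bigl(m\rk(F)+z(N\setminus F)\bigr).
\]
By (M1), the rank in question is $f_\ell$ evaluated at the indicator vector of $C\cap N$.

Let $Z_t$ have independent coordinates with distributions $\Pois(tx_i)$. The function $f_\ell$ is concave in each coordinate. A concave $\phi$ satisfies $\phi(z)\le\phi(0)+z(\phi(1)-\phi(0))$ for integers $z\ge0$, with equality at $0$ and $1$. Hence replacing a Bernoulli coordinate by a Poisson one with the same mean cannot increase the expectation. It is therefore enough to bound $\Ex f_\ell(Z_1)$ from below.

Fix $m\ge1$ and $z$. The expression being minimized is submodular in $F$, so the union $F^*$ of all minimizers is a minimizer. By integrality, adding one to $z_i$ increases $f_m$ by one for every $i\notin F^*$. Using $F^*$ in the definition of $f_{m-1}$ shows that $\rk(F^*)\le f_m(z)-f_{m-1}(z)$. Thus
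\[
x(N\setminus F^*)\ge\lambda\bigl(\rho-f_m(z)+f_{m-1}(z)\bigr),
\]
and consequently
\[
\frac{d}{dt}\Ex f_m(Z_t)\ \ge\ \lambda\bigl(\rho-\Ex f_m(Z_t)+\Ex f_{m-1}(Z_t)\bigr).
\]
Put $d_m(t)=m-\Ex f_m(Z_t)/\rho$. Then $d_0\equiv0$, $d_m(0)=m$, and $(e^{\lambda t}d_m)'\le\lambda e^{\lambda t}d_{m-1}$. Induction on $m$ gives
\[
e^{\lambda t}d_m(t)\le\sum_{b=0}^{m-1}(m-b)\frac{(\lambda t)^b}{b!}.
\]
In particular, $d_\ell(1)\le\Ex(\ell-Y)^+=\ell\delta_-$.
\end{proof}

\begin{lemma}\label{lem:capture}
For every $v\ge0$, we have $\Ex|O_{>v}\cap C|\ge(1-\delta_-)\,\Ex|O_{>v}|$.
\end{lemma}

\begin{proof}
Let $J$ be the number of indices $j$ with $\tau_j>v$, and let $D=O_{>v}\setminus C$. Every $i\in D$ satisfies $\tau(i)\ge X_i>v$, so $D\subseteq F_J$. For $j\le J$, let $B_j$ be a maximal subset of $C\cap N_j$ that is independent in $\N_j^\ell$. Put $B=B_1\cup\dots\cup B_J$, and note that $B$ is disjoint from $D$.

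We claim that $D\cup B$ is independent in $\M^\ell$. Suppose that it contains a circuit $Q$, and let $j$ be the largest index such that $Q$ meets $N_j$. The set $Q\cap F_{j-1}$ is a proper subset of $Q$, so it is independent. If $Q\cap N_j\subseteq B_j$, then (M2) would make $Q$ independent. Hence $Q\cap N_j$ contains an element of $D$, and its value is at most $\tau_j$. Every element of $Q\cap B$ has value above $\tau_j$, because the thresholds are nonincreasing. So the element of $Q$ with the smallest value lies in $D\subseteq O$. This contradicts (M3).

Since $D\cup B\subseteq F_J$, the claim gives $|D|+|B|\le\ell\,r(F_J)$. All elements of $D\cup B$ have value above $v$, so the claim and (M3) also give $|D|+|B|\le|O_{>v}|$. That is, $|B|\le|O_{>v}\cap C|$.

By Lemma~\ref{lem:fill}, $\Ex|B|\ge(1-\delta_-)\,\ell\,r(F_J)$. Therefore $\Ex|D|\le\delta_-\,\ell\,r(F_J)$, and
\[
(1-\delta_-)\,\Ex|D|\ \le\ \delta_-\,\Ex|B|\ \le\ \delta_-\,\Ex|O_{>v}\cap C| .
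\]
The lemma follows, since $|O_{>v}|=|D|+|O_{>v}\cap C|$.
\end{proof}

\subsection{Few candidates are blocked}

In this subsection, $C$ is any random set that contains each $i$ independently with probability $x_i$, where $x$ satisfies \eqref{eq:load}.

\begin{theorem}\label{thm:ocrs}
Let $0<\lambda<k$. There is a matroid $\K$ on $E$, depending only on $\M$, $x$, $\lambda$ and $k$, whose independent sets are independent in $\M^k$, and such that
\[
\Pr\bigl[i\in\spn_\K(C-i)\bigr]\ \le\ e^{-\lambda}\Bigl(\frac{e\lambda}{k}\Bigr)^k\qquad\text{for every } i\in E .
\]
\end{theorem}

For $t\ge1$, let $C_t$ contain each $i$ independently with probability $tx_i/(1-x_i+tx_i)$. This probability is at most $tx_i$. The law of $C_t$ is the law of $C$ reweighted in proportion to $t^{|C|}$.

\begin{lemma}\label{lem:tilt}
Let $f:2^E\to\mathbb R$ satisfy $0\le f(R+i)-f(R)\le1$ for all $R$ and $i$. For every $\theta\ge1$,
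\[
\ln\Ex\,\theta^{f(C)}\ \le\ \int_1^\theta\Ex f(C_t)\,\frac{dt}{t}.
\]
\end{lemma}

\begin{proof}
Fix $t\ge1$ and put $\psi(R)=t^{f(R)-|R|}$. The function $\psi$ is nonincreasing and $f$ is nondecreasing. By the reweighting above and Harris' inequality (P1),
\[
t\,\frac{d}{dt}\ln\Ex\,t^{f(C)}
=\frac{\Ex\bigl[f(C)\,t^{f(C)}\bigr]}{\Ex\,t^{f(C)}}
=\frac{\Ex\bigl[f(C_t)\psi(C_t)\bigr]}{\Ex\,\psi(C_t)}
\le\Ex f(C_t).
\]
Divide by $t$ and integrate.
\end{proof}

Fix a nonempty $T\subseteq E$. For $S\subseteq T$ and $R\subseteq E$, define
\[
g_S(R)=\min_{S\subseteq F\subseteq T}\bigl(k\,r(F)+|(R\cap T)\setminus F|\bigr).
\]
By (M1), $g_S(R)-k\,r(S)$ is the rank of $R\cap(T\setminus S)$ in $\M[S,T]^k$. Replacing $F$ by $T\cap\spn(F)$ never increases the expression, so $g_S$ depends only on the span of $S$. For $i\in T\setminus S$, the \emph{occupancy} of $i$ is
\[
\omega_{S,i}(R)=k+g_S(R)-g_{S+i}(R).
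\]

\begin{lemma}\label{lem:occ}
Write $\omega=\omega_{S,i}$. Then $0\le\omega(R+i')-\omega(R)\le1$ for all $R$ and $i'$. If $i$ is spanned in $\M[S,T]^k$ by $(R-i)\cap(T\setminus S)$, then $\omega(R)\ge k$.
\end{lemma}

\begin{proof}
We may assume that all sets lie in $T$. Adding an element to $R$ increases each of $g_S$ and $g_{S+i}$ by $0$ or $1$, so $\omega$ increases by at most one.

For monotonicity, let $R\subseteq R'$. Let $F$ attain $g_{S+i}(R)$, and let $F'$ attain $g_S(R')$. Checking each element separately shows that
\[
|R'\setminus(F\cup F')|+|R\setminus(F\cap F')|\le|R\setminus F|+|R'\setminus F'| .
\]
Together with the submodularity of $r$, this gives $g_{S+i}(R')+g_S(R)\le g_{S+i}(R)+g_S(R')$. That is, $\omega(R)\le\omega(R')$.

If $i$ is spanned, then $g_S(R-i)=g_S(R+i)$. Let $F$ attain $g_S(R+i)$. It must contain $i$, since otherwise $g_S(R-i)\le g_S(R+i)-1$. Hence $g_{S+i}(R-i)\le g_S(R+i)=g_S(R-i)$. Thus $\omega(R)\ge\omega(R-i)\ge k$.
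\end{proof}

\begin{lemma}\label{lem:peel}
Every nonempty $T\subseteq E$ has a proper subset $S$ such that $\Pr[\omega_{S,i}(C)\ge k]\le e^{-\lambda}(e\lambda/k)^k$ for all $i\in T\setminus S$.
\end{lemma}

\begin{proof}
Let $\theta=k/\lambda>1$. For $S\subseteq T$, define
\[
\Psi(S)=\int_1^\theta\Ex\bigl[g_S(C_t)-k\,r(S)\bigr]\frac{dt}{t}+\lambda(\theta-1)\,r(S).
\]
This depends only on the span of $S$. Since $g_\emptyset(C_t)\le|C_t\cap T|$, inequality \eqref{eq:load} gives
\[
\Psi(\emptyset)\le\int_1^\theta t\,x(T)\,\frac{dt}{t}\le\lambda(\theta-1)\,r(T)=\Psi(T).
\]
As $r(T)\ge1$, some minimizer $S$ of $\Psi$ therefore has $r(S)<r(T)$. We may take it to satisfy $S=T\cap\spn(S)$.

Let $i\in T\setminus S$. Then $r(S+i)=r(S)+1$, and the inequality $\Psi(S+i)\ge\Psi(S)$ reads
\[
\int_1^\theta\Ex\,\omega_{S,i}(C_t)\,\frac{dt}{t}\ \le\ \lambda(\theta-1).
\]
By Lemmas~\ref{lem:tilt} and~\ref{lem:occ}, $\Ex\,\theta^{\omega_{S,i}(C)}\le e^{\lambda(\theta-1)}$. Markov's inequality now gives
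\[
\Pr[\omega_{S,i}(C)\ge k]\le\theta^{-k}e^{\lambda(\theta-1)}=e^{-\lambda}(e\lambda/k)^k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ocrs}]
Start with $T_0=E$. While $T_j\ne\emptyset$, let $T_{j+1}$ be the proper subset of $T_j$ given by Lemma~\ref{lem:peel}. Let $\K$ be the direct sum of the matroids $\M[T_{j+1},T_j]^k$. By (M2), its independent sets are independent in $\M^k$.

Let $i\in T_j\setminus T_{j+1}$. If $i\in\spn_\K(C-i)$, then Lemma~\ref{lem:occ}, with $T=T_j$ and $S=T_{j+1}$, gives $\omega_{S,i}(C)\ge k$. Lemma~\ref{lem:peel} bounds the probability of this event.
\end{proof}

\subsection{The algorithm (lower bound)}

\begin{definition}
The \emph{threshold algorithm with load $\lambda$} fixes the thresholds of Section~\ref{sec:candidates} and the matroid $\K$ of Theorem~\ref{thm:ocrs}. It selects an arriving element $i$ if $X_i>\tau(i)$ and the selected set, with $i$ added, is independent in $\K$.
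\end{definition}

\begin{theorem}\label{thm:main}
For every matroid $\M$, all $1\le\ell\le k$, and every $0<\lambda<k$, the threshold algorithm with load $\lambda$ is $(1-\delta_-)(1-\delta_+)$-covering, where $\delta_\pm$ are as in \eqref{eq:deltas}.

In particular, the competitive ratio $(1-\delta(\ell,k))^2$ is achievable against the almighty adversary in both $\Choice(\M,\ell,k)$ and $\Oracle(\M,\ell,k)$. For $\ell=1$ this ratio is $(1-e^{-k/e})^2$.
\end{theorem}

\begin{proof}
Call $i$ \emph{safe} if $i\notin\spn_\K(C-i)$, and let $A_0$ be the set of safe candidates. Every element of $A_0$ is selected, whatever the order.

Condition on $X_i$. The event that $i$ is safe does not involve $X_i$, is decreasing in the other values, and has probability at least $1-\delta_+$ by Theorem~\ref{thm:ocrs}. By (M3), the event $i\in O$ is also decreasing in the other values. Harris' inequality gives
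\[
\Pr[\,i\in O\text{ and } i \text{ is safe}\mid X_i\,]\ \ge\ (1-\delta_+)\,\Pr[\,i\in O\mid X_i\,].
\]
Multiply by the indicator of $X_i>\max(v,\tau(i))$, take expectations, and sum over $i$. With Lemma~\ref{lem:capture}, this yields
\[
\Ex|O_{>v}\cap A_0|\ \ge\ (1-\delta_+)\,\Ex|O_{>v}\cap C|\ \ge\ (1-\delta_+)(1-\delta_-)\,\Ex|O_{>v}| .
\]

Now take $\lambda=\lambda^*$, so that $\delta_+=\delta$. By (P2) and Lemma~\ref{lem:exp}, $\delta_-\le\Pr[Y\le a]\le\delta$. Lemma~\ref{lem:red} completes the proof.
\end{proof}

\begin{remark}
For $\ell=k\ge2$, take $\lambda=k-\sqrt{k\ln k}$. Then $\delta_+\le k^{-1/2}$ and $\delta_-\le(k-\lambda+\sqrt\lambda)/k$. This recovers the ratio $1-O(\sqrt{\log k/k})$ of \cite{AGP25}.
\end{remark}

\subsection{A matching upper bound}

\paragraph{Input instance.}
Let $n=k^2$ and $q=\lambda^*/n$. The matroid has rank one, and its elements $0,1,\dots,n$ arrive in this order. Element $s$ is \emph{active} with probability $q/(1+q)$, independently of the others. Its value is $s+1$ if it is active and $0$ otherwise. The active set equals a given set $S$ with probability $q^{|S|}(1+q)^{-n-1}$.

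\begin{lemma}\label{lem:binom}
If $0\le m\le k$ and $m\le N\le mk$, then
$\binom Nm q^m\le\sum_{b=0}^{a}\binom Nb q^b$.
\end{lemma}

\begin{proof}
This is trivial for $m\le a$, so let $m>a$. The sequence $b!\,(e/b)^b$, $b=0,1,\dots$, is increasing. Hence $a!/m!\le(a/e)^a(e/m)^m$. Since $Nq\le m\lambda^*/k$,
\[
\frac{\binom Nm q^m}{\binom Na q^a}\le(Nq)^{m-a}\,\frac{a!}{m!}\le\Bigl(\frac{e\lambda^*}{k}\Bigr)^{m-a}\Bigl(\frac am\Bigr)^a .
\]
The logarithm of the right side is convex in $m$. It vanishes at $m=a$, and by Lemma~\ref{lem:exp} it also vanishes at $m=k$. So the right side is at most $1$.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $1\le\ell\le k$, there is an instance of $\Choice(\M,\ell,k)$, with $\M$ of rank one and a fixed known order, on which every algorithm has competitive ratio at most $1-\delta(\ell,k)/(100k^7)$.
\end{theorem}

\begin{proof}
Use the instance above. By averaging, we may assume that the gambler is deterministic.

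Call $P=\{s_0<\dots<s_j\}$ \emph{critical} if, when the active elements up to $s_j$ are exactly those of $P$, the gambler selects $s_0,\dots,s_{j-1}$ and rejects $s_j$. An active set has at most one critical initial segment. An active set of size $k+1$ has exactly one, as the gambler has only $k$ choices.

Say that the gambler \emph{fails} if the active set consists of a critical initial segment followed by at most $a=\ell-1$ elements. In that case the rejected element is among the $\ell$ largest values. The nonzero values are distinct integers, so the gambler earns at least $1$ less than the prophet.

Call a set $\{0=s_0<s_1<\dots<s_k=n\}$ \emph{good} if $s_j\ge jk$ for all $j$. Every sequence of $k$ positive integers with sum $n$ has a cyclic shift whose $j$th partial sum is at least $jk$ for all $j$. Indeed, it suffices to start after an index $j$ minimizing the $j$th partial sum minus $jk$. So the number $G$ of good sets satisfies
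\[
G\ \ge\ \frac1k\binom{n-1}{k-1}=\frac1n\binom nk\ \ge\ \frac{n^{k-1}}{2\,k!}.
\]
The last step uses $\prod_{b<k}(1-b/n)\ge1/2$.

Let $\mathcal P$ be the family of critical initial segments of good sets. For $P=\{s_0,\dots,s_j\}\in\mathcal P$, put $m=k-j$ and $N=n-s_j$. Then $m\le N\le mk$, and at most $\binom Nm$ good sets begin with $P$. The failure events for distinct $P$ are disjoint. Hence, by Lemma~\ref{lem:binom},
\[
(1+q)^{n+1}\,\Pr[\text{fail}]
\ \ge\ \sum_{P\in\mathcal P}q^{|P|}\sum_{b=0}^a\binom Nb q^b
\ \ge\ \sum_{P\in\mathcal P}q^{k+1}\binom Nm
\ \ge\ q^{k+1}G .
\]
We have $(1+q)^{n+1}\le e^{\lambda^*+1}$, $k!\le e\sqrt k\,(k/e)^k$, and $\lambda^*\ge k/e$. Therefore
\[
\Pr[\text{fail}]\ \ge\ e^{-\lambda^*-1}\,\frac{(\lambda^*)^{k+1}}{2n^2\,k!}\ \ge\ \frac{\delta}{2e^3k^{7/2}} .
\]
The prophet earns at most $\ell(n+1)\le2k^3$, so the loss is at least $\delta/(81k^{13/2})$.

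To remove the atoms, add independent uniform noise from $[0,\eta]$ to every value. The noise acts as extra coins for the gambler, and it changes each payoff by at most $\ell\eta$. A small enough $\eta$ gives the stated bound.
\end{proof}

\section{The settings with a single choice}\label{sec:one}

For $k\le3$, the ratio $(1-e^{-k/e})^2$ is below $1/2$. The following theorem, which needs only one choice, is better in that range. For a single item it reduces to the classical threshold solving $\tau=\sum_i\Ex(X_i-\tau)^+$. The accounting by revenue and surplus is the standard one \cite{Sam84,KW12}.

\begin{theorem}\label{thm:half}
For every matroid $\M$, the competitive ratio $1/2$ is achievable in $\Choice(\M,1,1)$ against the almighty adversary, and this is optimal. The algorithm fixes in advance a threshold for each element and a stricter matroid, and then selects greedily.
\end{theorem}

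\begin{proof}
Apply Lemma~\ref{lem:thr} with $y_i(v)=\Ex(X_i-v)^+/v$. Since $y_i(0)=\infty$, every $\tau_j$ is positive. With $u_i=\Ex(X_i-\tau(i))^+$, the lemma says that
\begin{equation}\label{eq:surplus}
u(B)\le\tau_j\rk_{\N_j}(B)\ \text{ for all }B\subseteq N_j,\qquad u(N_j)=\tau_j\rk(\N_j).
\end{equation}
The gambler selects a candidate $i\in N_j$ if the selected part of $N_j$, with $i$ added, is independent in $\N_j$. By (M2), the selected set is independent in $\M$. Put $W=\sum_j\tau_j\rk(\N_j)$.

\emph{The prophet earns at most $2W$.} Set $\tau_{s+1}=0$. For every independent set $I$,
\[
\sum_{i\in I}\tau(i)=\sum_j(\tau_j-\tau_{j+1})\,|I\cap F_j|\le\sum_j(\tau_j-\tau_{j+1})\,r(F_j)=W .
\]
Since $X_i\le\tau(i)+(X_i-\tau(i))^+$, the expected reward of the prophet is at most $W+u(E)=2W$.

\emph{The gambler earns at least $W$.} Fix $j$, let $C^{(j)}=C\cap N_j$, and take spans in $\N_j$. In every order, the gambler selects exactly $\rk_{\N_j}(C^{(j)})$ elements of $N_j$, and all of them have value above $\tau_j$. In every order, these include each candidate $i\notin\spn(C^{(j)}-i)$. The event $i\notin\spn(C^{(j)}-i)$ is independent of $X_i$, and it contains the event $i\notin\spn(C^{(j)})$. So the expected reward from $N_j$ is at least
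\[
\tau_j\,\Ex\rk_{\N_j}(C^{(j)})+\sum_{i\in N_j}u_i\,\Pr\bigl[i\notin\spn(C^{(j)})\bigr]
=u(N_j)+\Ex\Bigl[\tau_j\rk_{\N_j}(C^{(j)})-u\bigl(\spn(C^{(j)})\bigr)\Bigr].
\]
By \eqref{eq:surplus}, the quantity in the last bracket is nonnegative, and $u(N_j)=\tau_j\rk(\N_j)$. Summing over $j$ gives $W$.

The ratio $1/2$ cannot be improved even for a single item \cite{KS77,Sam84}.
\end{proof}

Thus, for $k=1$, the worst ratio over all matroids is exactly that of a single item. For $k\ge2$, Theorems~\ref{thm:main} and~\ref{thm:upper} show that the two losses agree up to a factor polynomial in $k$. Whether they are equal remains open.

\appendix

\section{Standard facts on matroids and probability}\label{app}

The matroid facts can be found in \cite[Chapters 39--42]{Sch03}.

\begin{itemize}
\item[(M1)] (Matroid union.) The family $\M^j$ is a matroid, and the rank of $A$ in it is
\[
\min_{F\subseteq E}\bigl(j\,r(F)+|A\setminus F|\bigr).
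\]

\item[(M2)] Let $S\subseteq T\subseteq E$. If $A\subseteq S$ is independent in $\M^j$ and $B$ is independent in $\M[S,T]^j$, then $A\cup B$ is independent in $\M^j$. For $j=1$ this is a basic property of contraction. In general, split $A$ and $B$ into $j$ independent parts each, and pair up the parts.

\item[(M3)] (Greedy algorithm.) In a matroid with distinct positive values, the maximum-value independent set $O$ consists of the elements that are not spanned by elements of larger value. Hence the element of a circuit with the smallest value is never in $O$, and $|O_{>v}|$ is the rank of $\{i:X_i>v\}$.

\item[(P1)] (Harris \cite{Har60}.) Let $f$ and $g$ be bounded functions of finitely many independent real variables. If both are nonincreasing in every variable, then $\Ex[fg]\ge\Ex f\cdot\Ex g$. If one is nondecreasing and the other is nonincreasing, then $\Ex[fg]\le\Ex f\cdot\Ex g$.

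\item[(P2)] (Chernoff.) If $Y\sim\Pois(\lambda)$ and $0\le a<\lambda$, then $\Pr[Y\le a]\le e^{-\lambda}(e\lambda/a)^a$.
\end{itemize}

\end{document}
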